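\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{theorem*}{Theorem}
\newtheorem*{mainthm}{Main Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{setting}[theorem]{Setting}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{theorem}

\newcommand{\m}{\mathfrak{m}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cE}{\mathcal{E}}
\DeclareMathOperator{\fpt}{fpt}
\DeclareMathOperator{\lct}{lct}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Fvol}{Fvol}
\DeclareMathOperator{\mult}{mult}
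\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\Spec}{Spec}
\newcommand{\Vvol}{\Fvol^{\mathrm{val}}}

\begin{document}

\title{The Frobenius volume is not computed by valuations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the Frobenius volume of a strongly $F$-regular singularity has no valuative formula of the kind known for the normalized volume. The infimum over valuations can exceed the infimum over ideals by an arbitrarily large factor. This happens for pairs in every characteristic and every dimension at least two, and for four-dimensional isolated hypersurface singularities as the characteristic grows. We also prove that the Frobenius volume of a pair on a smooth surface is four times its $F$-signature.
\end{abstract}

\maketitle

\section{Introduction}

A basic invariant of a complex klt singularity $(R,\m,\Delta)$ of dimension $d$ is its normalized volume \cite{Li18}. It is defined by minimizing $A_{R,\Delta}(v)^d\vol(v)$ over the real valuations $v$ centered at $\m$, where $A_{R,\Delta}$ is the log discrepancy. The same number can be read off from log canonical thresholds and Hilbert--Samuel multiplicities of $\m$-primary ideals.

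\begin{theorem*}[\cite{Liu18}]
If $(R,\Delta)$ is a complex klt singularity of dimension $d$, then
\[
\inf_{\fa}\ \lct(\fa)^d\mult(\fa)\;=\;\inf_v\ A_{R,\Delta}(v)^d\vol(v).
\]
\end{theorem*}

\noindent
Much of the structure theory concerns the right-hand side.

\begin{theorem*}[\cite{Blu18,Xu20,XZ21}]
The infimum on the right is attained. The minimizing valuation is quasi-monomial and is unique up to scaling.
\end{theorem*}

In characteristic $p>0$, one replaces klt singularities by strongly $F$-regular ones, and the log canonical threshold by the $F$-pure threshold \cite{TW04}. The left-hand side then becomes Y.~Liu's \emph{Frobenius volume}, or \emph{$F$-volume},
\[
\Fvol(R,\Delta)=\inf_{\fa}\ \fpt(\fa)^d\mult(\fa);
\]
see \cite[\S4.3]{XZ26}. Recent work comparing Frobenius invariants with the normalized volume under reduction modulo $p$ includes \cite{LP26,NV26}. In their list of open problems, Xu and Zhuang name the absence of a valuative viewpoint as a major difference between these invariants and the normalized volume \cite[\S4.3]{XZ26}. One is thus led to ask whether the right-hand side has a Frobenius counterpart too.

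The usual log discrepancy is not the right function to use, since $F$-pure thresholds are often smaller than log canonical thresholds. So let us allow \emph{any} function $A$ on valuations that satisfies $\fpt(\fa)\le A(v)/v(\fa)$ for all $\fa$ and $v$. There is a smallest such function, and it gives the smallest possible infimum:
\[
A_F(v)=\sup_{\fa}\ v(\fa)\fpt(\fa),
\qquad
\Vvol(R,\Delta)=\inf_v\ A_F(v)^d\vol(v).
\]
One always has $\Fvol\le\Vvol$. Hence a valuative formula for the $F$-volume exists precisely when equality holds. In this paper we show that equality fails, even up to a constant depending on the dimension.

\begin{mainthm}[Theorems \ref{thm.pairs} and \ref{thm.hypersurface}]
Let $k=\overline{k}$ be a field of characteristic $p>0$.
\begin{itemize}
\item[(a)] For every $d\ge2$ and every $C>0$, there is a $\mathbb{Q}$-divisor $\Delta\geq 0$ on $\mathbb{A}^d_k$ such that $(R,\Delta)$ is strongly $F$-regular for $R=\cO_{\mathbb{A}^d,0}$, and
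\[
\Vvol(R,\Delta)>C\cdot\Fvol(R,\Delta).
\]
\item[(b)] Suppose $p\ge5$, and let $g(x_1,x_2,x_3)$ be a cubic form defining a supersingular elliptic curve. The local ring $R$ at the origin of the hypersurface
\[
g(x_1,x_2,x_3)+z_1^{p-1}+z_2^{p-1}=0
\]
is a strongly $F$-regular isolated singularity, and
\[
\Vvol(R)\ \ge\ \frac{p+1}{256}\,\Fvol(R)\ >\ 0.
\]
\end{itemize}
\end{mainthm}

\noindent
In dimension two we prove more: it does not help to use several valuations at once, if their number is bounded. Part (b) also extends to every dimension $d\ge4$, with a different constant and a non-isolated singularity.

We obtain a positive result as well. Recall that the $F$-signature $s(R,\Delta)$ measures the asymptotic number of Frobenius splittings of the pair. Theorem \ref{thm.surface} says that
\[
\Fvol(R,\Delta)=4\,s(R,\Delta)
\]
for every strongly $F$-regular pair on a smooth surface. This gives the exact $F$-volume of the two-dimensional examples in (a).

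The proof of the Main Theorem is a study of the splitting ideals $I_e$. We look for elements $z_1,z_2\in\m$ with the following two features.
\begin{itemize}
\item[(i)] The ideal $I_e$ contains a small power of an element divisible by $z_1z_2$. This makes $\Fvol$ small.
\item[(ii)] The ideals $I_e+(z_1)$ and $I_e+(z_2)$ have large colength, and $(z_1,z_2)$ has large $F$-pure threshold. This makes $\Vvol$ large, because the kernel of multiplication by $z_i$ modulo a valuation ideal is again given by a valuation ideal.
\end{itemize}
Section \ref{sec.surfaces} contains the formula for surfaces. In Section \ref{sec.lower} we prove the lower bound behind (ii) and analyze the splitting ideals of the two examples. Section \ref{sec.main} combines these results.

\section{Preliminaries}

\subsection{$F$-signature and $F$-pure thresholds}
We work over an algebraically closed field $k$ of characteristic $p>0$, and we write $q=p^e$. By $(R,\m)$ we mean the local ring at a closed point of a normal $k$-variety of dimension $d\ge2$, and by $\Delta$ an effective $\mathbb{Q}$-divisor on $\Spec R$. We drop $\Delta$ from the notation when it is zero. Length is denoted by $\ell$.

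\begin{definition}
The $e$-th \emph{splitting ideal} of $(R,\Delta)$ is
\[
I_e=\bigl\{\gamma\in R \;\big|\; \phi(F^e_*\gamma)\in\m \text{ for all } \phi\in\operatorname{Hom}_R\bigl(F^e_*R(\lceil(q-1)\Delta\rceil),R\bigr)\bigr\}.
\]
It contains $\m^{[q]}$. The \emph{$F$-signature} is $s(R,\Delta)=\lim_{e\to\infty}\ell(R/I_e)/q^d$.
\end{definition}

\begin{theorem}[\cite{Tuc12,BST12}]\label{thm.BST}
The limit $s(R,\Delta)$ exists. It is positive if and only if $(R,\Delta)$ is strongly $F$-regular.
\end{theorem}

\begin{definition}
Let $(R,\Delta)$ be strongly $F$-regular and let $0\ne\fa\subseteq\m$ be an ideal. For those $e$ with $I_e\ne R$, which include all $e\gg0$, put $\nu_e(\fa)=\max\{n\ge0\mid\fa^n\not\subseteq I_e\}$. The \emph{$F$-pure threshold} of $\fa$ with respect to $(R,\Delta)$ is
\begin{equation}\label{eq.fpt}
\fpt(\fa)=\sup_e\frac{\nu_e(\fa)}{q-1}=\limsup_{e\to\infty}\frac{\nu_e(\fa)}{q}.
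\end{equation}
The \emph{$F$-volume} $\Fvol(R,\Delta)$ is the infimum of $\fpt(\fa)^d\mult(\fa)$ over all $\m$-primary $\fa$.
\end{definition}

The supremum in \eqref{eq.fpt} is the usual definition in terms of sharp $F$-purity \cite{TW04,Sch08}. It agrees with the limit superior because splittings can be iterated: if $\gamma\notin I_e$, then $\gamma^{1+q+\dots+q^{n-1}}\notin I_{ne}$ for all $n\geq 1$.

\subsection{Valuations}
A \emph{valuation} will be a real valuation $v$ of the fraction field of $R$ that is nonnegative on $R$ and positive on $\m$. For $\lambda>0$, the ideal $\fa_\lambda(v)=\{\gamma\in R\mid v(\gamma)\ge\lambda\}$ is $\m$-primary.

\begin{theorem}[\cite{Cut13}]\label{thm.vol}
For every valuation $v$, the following limits exist and agree:
\[
\vol(v):=\lim_{\lambda\to\infty}\frac{d!\,\ell\bigl(R/\fa_\lambda(v)\bigr)}{\lambda^d}=\lim_{\lambda\to\infty}\frac{\mult\bigl(\fa_\lambda(v)\bigr)}{\lambda^d}.
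\]
\end{theorem}

\begin{definition}
Let $(R,\Delta)$ be strongly $F$-regular. We set $A_F(v)=\sup_\fa v(\fa)\fpt(\fa)$, where $\fa$ runs over the $\m$-primary ideals. We let $\Vvol(R,\Delta)$ be the infimum of $A_F(v)^d\vol(v)$ over the valuations with $A_F(v)<\infty$.
\end{definition}

Valuations of infinite log discrepancy are discarded in the same way in characteristic zero. Note that $A_F(v)>0$, since $\m\not\subseteq I_e$ for $e\gg0$ by Theorem \ref{thm.BST}.

\begin{lemma}\label{lem.basic}
Let $(R,\Delta)$ be strongly $F$-regular and let $v$ be a valuation with $A_F(v)<\infty$.
\begin{itemize}
\item[(a)] $A_F(v)\ge v(\fb)\fpt(\fb)$ for every ideal $0\neq \fb\subseteq\m$.
\item[(b)] $\fa_\lambda(v)\subseteq I_e$ whenever $\lambda\ge qA_F(v)$.
\item[(c)] $\Fvol(R,\Delta)\le A_F(v)^d\vol(v)$. Hence $\Fvol(R,\Delta)\le\Vvol(R,\Delta)$.
\end{itemize}
\end{lemma}

\begin{proof}
By definition, $\lambda\fpt(\fa_\lambda(v))\le A_F(v)$ for all $\lambda>0$. Part (a) follows because $\fb\subseteq\fa_{v(\fb)}(v)$. If $\fa_\lambda(v)\not\subseteq I_e$, then $\fpt(\fa_\lambda(v))\ge1/(q-1)$, so $\lambda\le(q-1)A_F(v)$. This gives (b). Finally, $\Fvol(R,\Delta)\le A_F(v)^d\mult(\fa_\lambda(v))/\lambda^d$ for all $\lambda$, and (c) follows from Theorem \ref{thm.vol}.
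\end{proof}

\subsection{Regular rings and hypersurfaces}
All of our computations take place in one of two situations.

\begin{setting}\label{set.Fedder}
We assume one of the following. In each case the formula for $I_e$ is the standard consequence of Fedder's lemma \cite{Fed83}.
\begin{itemize}
\item[(1)] $R$ is regular and $\Delta=\sum t_i\Div(f_i)$, with the $\Div(f_i)$ distinct prime divisors. Then
\[
I_e=\Bigl(\m^{[q]}:\prod f_i^{\lceil(q-1)t_i\rceil}\Bigr).
\]
\item[(2)] $R=S/(G)$ with $(S,\m_S)$ regular, and $\Delta=0$. Then $I_e=(\m_S^{[q]}:G^{q-1})/(G)$.
\end{itemize}
\end{setting}

In either case $R/I_e$ is isomorphic to a principal ideal in an Artinian Gorenstein local ring. If it is nonzero, its socle is therefore simple, so $R/I_e$ is itself Gorenstein.

Both cases are preserved by adjoining a variable, which will let us raise the dimension of our examples.

\begin{lemma}\label{lem.variable}
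In Setting \ref{set.Fedder}, suppose that $(R,\Delta)$ is strongly $F$-regular. Let $R'=R[w]_{(\m,w)}$, let $\Delta'$ be the pullback of $\Delta$, and let $I'_e$ be the splitting ideals of $(R',\Delta')$. Then $R'/I'_e=(R/I_e)[w]/(w^q)$, the pair $(R',\Delta')$ is strongly $F$-regular, and
\[
\frac{\Fvol(R',\Delta')}{(d+1)^{d+1}}\le\frac{\Fvol(R,\Delta)}{d^d}.
\]
\end{lemma}

\begin{proof}
The formulas in Setting \ref{set.Fedder} give $I_e'=I_eR'+(w^q)$. In particular $s(R',\Delta')=s(R,\Delta)>0$.

Let $\fa\subseteq R$ be $\m$-primary and put $c=\fpt(\fa)$. For positive integers $a,b$, set $\fa'=\fa^aR'+(w^b)$. If $\fa^{ai}w^{bj}\not\subseteq I'_e$, then $ai\le\nu_e(\fa)$ and $bj\le q-1$. Hence $\fpt(\fa')\le c/a+1/b$. Also, $\fa'$ contains the parameter ideal generated by $w^b$ and a minimal reduction of $\fa^a$, so $\mult(\fa')\le a^db\mult(\fa)$. Therefore
\[
\Fvol(R',\Delta')\le\Bigl(c+\frac ab\Bigr)^{d+1}\frac ba\,\mult(\fa).
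\]
Let $a/b$ tend to $c/d$, and then take the infimum over $\fa$.
\end{proof}

\section{$F$-volume and $F$-signature on smooth surfaces}\label{sec.surfaces}

In this section we compute the $F$-volume of a pair on a smooth surface. We start with a lower bound that holds in any dimension. The factor $2^{d-1}$ comes from duality, as in Pande's upper bound for the $F$-signature of a Fano variety \cite[\S5]{Pan26}.

\begin{lemma}\label{lem.duality}
In Setting \ref{set.Fedder}, if $(R,\Delta)$ is strongly $F$-regular, then
\[
\Fvol(R,\Delta)\ge2^{d-1}\,d!\;s(R,\Delta)>0.
\]
\end{lemma}

\begin{proof}
Let $\fa$ be $\m$-primary and put $c=\fpt(\fa)$. For $e\gg0$, set $B=R/I_e$ and $N=\lfloor cq/2\rfloor+1$. Since $2N>\nu_e(\fa)$, the ideal $\fa^NB$ has square zero. As $B$ is Artinian Gorenstein,
\[
\ell(\fa^NB)\le\ell(0:_B\fa^N)=\ell(B/\fa^NB).
\]
Thus $\ell(B)\le2\,\ell(R/\fa^N)$. Dividing by $q^d$ and passing to the limit gives $s(R,\Delta)\le2\,(c/2)^d\mult(\fa)/d!$.
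\end{proof}

On a smooth surface, the splitting ideals themselves show that this bound is sharp.

\begin{theorem}\label{thm.surface}
Suppose that $R$ is regular of dimension two and that $(R,\Delta)$ is strongly $F$-regular. Then
\[
\Fvol(R,\Delta)=4\,s(R,\Delta).
\]
\end{theorem}

\begin{proof}
By Lemma \ref{lem.duality}, we only need to prove $\Fvol(R,\Delta)\le4\,s(R,\Delta)$. Write $\Delta=\sum t_i\Div(f_i)$ as in Setting \ref{set.Fedder}, and put $f=\prod f_i$. Strong $F$-regularity gives $t_i<1$, so
\[
\lfloor qt_i\rfloor\le\lceil(q-1)t_i\rceil\le\lfloor qt_i\rfloor+1.
\]
Hence the ideal $J_e=\bigl(\m^{[q]}:\prod f_i^{\lfloor qt_i\rfloor}\bigr)$ satisfies $J_e\subseteq I_e\subseteq(J_e:f)$. Moreover,
\[
\ell\bigl((J_e:f)/J_e\bigr)=\ell\bigl(R/(J_e+(f))\bigr)\le\ell\bigl(R/(\m^{[q]}+(f))\bigr)=O(q).
\]
It follows that $\ell(R/J_e)/q^2$ tends to $s(R,\Delta)$.

Fix $e\gg0$. The ring $R/J_e$ is nonzero, and it is Gorenstein for the same reason as $R/I_e$. By a theorem of Serre, a Gorenstein ideal of height two in a regular local ring is generated by two elements \cite[Corollary 21.20]{Eis95}. Thus $\mult(J_e)=\ell(R/J_e)$, and for $q'=p^{e'}$ we have
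\[
J_e^{\,2q'}\subseteq J_e^{[q']}\subseteq\Bigl(\m^{[qq']}:\prod f_i^{\,q'\lfloor qt_i\rfloor}\Bigr)\subseteq J_{e+e'}\subseteq I_{e+e'}.
\]
By \eqref{eq.fpt}, $\fpt(J_e)\le2/q$. Therefore $\Fvol(R,\Delta)\le4\,\ell(R/J_e)/q^2$, and we let $e\to\infty$.
\end{proof}

\section{Valuations and splitting ideals}\label{sec.lower}

We now turn to lower bounds for $\Vvol$. For $0\ne z\in\m$, define
\[
\sigma(z)=\liminf_{e\to\infty}\frac{\ell\bigl(R/(I_e+(z))\bigr)}{q^{d-1}}.
\]
The next proposition is the step that distinguishes a valuation from an arbitrary ideal.

\begin{proposition}\label{prop.valuative}
Suppose that $(R,\Delta)$ is strongly $F$-regular. Let $z_1,z_2\in\m$ be nonzero and put $\fb=(z_1,z_2)$. Then
\[
\Vvol(R,\Delta)\ge(d-1)!\,\fpt(\fb)\,\min\{\sigma(z_1),\sigma(z_2)\}.
\]
\end{proposition}

\begin{proof}
Let $v$ be a valuation with $c=A_F(v)<\infty$, and write $\fa_\lambda=\fa_\lambda(v)$. Put $\mu=v(\fb)>0$, and choose $z\in\{z_1,z_2\}$ with $v(z)=\mu$. Since $v$ is a valuation, $(\fa_\lambda:z)=\fa_{\lambda-\mu}$ for $\lambda>\mu$. So there is an exact sequence
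\[
0\to R/\fa_{\lambda-\mu}\xrightarrow{\ z\ }R/\fa_\lambda\to R/(\fa_\lambda+(z))\to0.
\]
If $\lambda\ge cq$, the last term has length at least $\ell(R/(I_e+(z)))$ by Lemma \ref{lem.basic}(b).

Fix $\theta>0$ and let $N=\lfloor\theta q/\mu\rfloor$. Summing over $\lambda=cq+\mu,\dots,cq+N\mu$, we get
\[
\ell(R/\fa_{cq+N\mu})-\ell(R/\fa_{cq})\ge N\,\ell\bigl(R/(I_e+(z))\bigr).
\]
Divide by $q^d$ and let $e\to\infty$. Theorem \ref{thm.vol} gives
\[
\frac{(c+\theta)^d-c^d}{d!}\,\vol(v)\ge\frac{\theta}{\mu}\,\sigma(z).
\]
Dividing by $\theta$ and letting $\theta\to0$ yields $c^{d-1}\vol(v)\ge(d-1)!\,\sigma(z)/\mu$. Finally, $c/\mu\ge\fpt(\fb)$ by Lemma \ref{lem.basic}(a).
\end{proof}

We will apply this to two families of examples.

\subsection{Lines defined over a finite field}
The form below is the two-variable case of the extremal singularities of \cite{KKP22}. Describing its colon ideals through the degrees of their two generators is the method of syzygy gaps; see \cite{Mon06}.

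\begin{setting}\label{set.lines}
Let $r>1$ be a power of $p$, let $R=k[x,y]_{(x,y)}$, and let
\[
f=x^ry-xy^r.
\]
Thus $\Div(f)$ is the sum of the $r+1$ lines through the origin defined over $\mathbb{F}_r$. Put $\kappa=1-1/r$. Choose a rational number $\epsilon$ with $0<(r+1)\epsilon<\kappa$, and set
\[
\Delta=(1/r-\epsilon)\Div(f).
\]
For $e\gg0$, write $Q=q/r$ and $j_e=\lceil(q-1)(1/r-\epsilon)\rceil$. Then $I_e=(\m^{[q]}:f^{j_e})$ and $j_e\le Q-1$.
\end{setting}

\begin{lemma}\label{lem.lines}
In Setting \ref{set.lines}, let $L$ be a linear factor of $f$ and let $0\le j\le Q-1$. Then
\[
(\m^{[q]}:f^j)\subseteq(L)+\m^{q-Q}.
\]
\end{lemma}

\begin{proof}
The group $\mathrm{SL}_2(\mathbb{F}_r)$ fixes $f$ and permutes the $r+1$ lines transitively, so we may assume $L=x$. If $\gamma f^j\in\m^{[q]}$, we can write $\gamma f^{Q-1}=\alpha x^q+\beta y^q$. Multiply by $f$ and use $f^Q=x^qy^Q-x^Qy^q$ to obtain
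\[
(\gamma y^Q-\alpha f)\,x^q=(\gamma x^Q+\beta f)\,y^q.
\]
Thus $y^q$ divides $\gamma y^Q-\alpha f$. Reducing modulo $x$, which divides $f$, we find $\gamma\in(x,y^{q-Q})$.
\end{proof}

\begin{proposition}\label{prop.lines}
In Setting \ref{set.lines}, the pair $(R,\Delta)$ is strongly $F$-regular, and
\[
s(R,\Delta)=(r+1)\kappa\epsilon,\qquad\sigma(x),\,\sigma(y)\ge\kappa,\qquad\fpt(\m)\ge\kappa.
\]
\end{proposition}

\begin{proof}
Let $e\gg0$. The ideal $I_e$ is homogeneous, and it is proper by Lemma \ref{lem.lines}. The quotient $R/I_e$ is Gorenstein with socle in degree $2q-2-(r+1)j_e$. By Serre's theorem, $I_e$ is generated by two coprime forms $u_1,u_2$, and
\[
\deg u_1+\deg u_2=2q-(r+1)j_e=(r+1)(Q-j_e)+(q-Q).
\]
We may assume that $x$ does not divide $u_2$. Then $\deg u_2\ge q-Q$ by Lemma \ref{lem.lines}. Hence
\[
\deg u_1\le(r+1)(Q-j_e)<q-Q,
\]
where the second inequality holds for $e\gg0$ because $(r+1)\epsilon<\kappa$.

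For $j\le Q-1$, Lemma \ref{lem.lines} shows that a form of degree less than $q-Q$ in $(\m^{[q]}:f^j)$ is divisible by $f$. Its quotient by $f$ lies in $(\m^{[q]}:f^{j+1})$. Applying this repeatedly, we see that $f^{Q-j_e}$ divides $u_1$. So $\deg u_1=(r+1)(Q-j_e)$ and $\deg u_2=q-Q$, and
\[
\ell(R/I_e)=(r+1)(Q-j_e)(q-Q).
\]
This gives the value of $s(R,\Delta)$, and strong $F$-regularity follows from Theorem \ref{thm.BST}.

Lemma \ref{lem.lines} also shows that $\ell(R/(I_e+(L)))\ge q-Q$ for $L=x,y$, and that $y^{q-Q-1}\notin I_e$. These are the remaining assertions.
\end{proof}

\subsection{A supersingular hypersurface}
To remove the boundary, we let a supersingular cubic play the role of the coefficient $1/p$.

\begin{setting}\label{set.cubic}
Suppose $p\ge5$, and put $n=p-1$ and $Q=q/p$. Let $P=k[x_1,x_2,x_3]$ and $\fn=(x_1,x_2,x_3)$. Let $g\in P$ be a cubic form defining a smooth supersingular curve $E\subseteq\mathbb{P}^2_k$. Such curves exist in every characteristic. Set
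\[
h=z_1^n+z_2^n,\qquad G=g+h,\qquad S=P[z_1,z_2]_{(\fn,z_1,z_2)},\qquad R=S/(G).
\]
By the Jacobian criterion, $R$ is an isolated hypersurface singularity of dimension four. In particular it is normal.
\end{setting}

The following fact and its proof come from the work of Bhatt and Singh \cite{BS15}.

\begin{lemma}\label{lem.BS}
In Setting \ref{set.cubic}, we have $g^{p-1}\in\fn^{[p]}$ and $g^{p-2}\notin\fn^{[p]}$.
\end{lemma}

\begin{proof}
The only monomial of degree $3p-3$ outside $\fn^{[p]}$ is $(x_1x_2x_3)^{p-1}$. Its coefficient in $g^{p-1}$ is the Hasse invariant of $E$, which vanishes.

Let $j\le p-1$ be minimal with $g^j\in\fn^{[p]}$. Differentiating shows that the Jacobian ideal of $g$ kills $g^{j-1}$ in $P/\fn^{[p]}$. The Jacobian ideal is a complete intersection of three quadrics, so it contains $\fn^4$. On the other hand, $P/\fn^{[p]}$ is Gorenstein with socle in degree $3p-3$, so some form of degree $3p-3j$ does not kill $g^{j-1}$. Hence $3p-3j\le3$, that is, $j=p-1$.
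\end{proof}

In particular, $g^{q-Q}$ acts as zero on $P/\fn^{[q]}$. We need to know that the preceding power has large rank.

\begin{lemma}\label{lem.blocks}
In Setting \ref{set.cubic}, let $N_e$ be the rank of multiplication by $g^{q-Q-1}$ on $P/\fn^{[q]}$. Then
\[
\liminf_{e\to\infty}N_e/Q^2\ge8/3.
\]
\end{lemma}

\begin{proof}
Let $B=P/(g)=\bigoplus_jH^0(E,\cO_E(j))$. The module $H^2_\fn(B)=\bigoplus_jH^1(E,\cO_E(j))$ is the kernel of $g\colon H^3_\fn(P)(-3)\to H^3_\fn(P)$. Under this identification, Frobenius on $H^2_\fn(B)$ is $g^{p-1}$ times Frobenius on $H^3_\fn(P)$. By Lemma \ref{lem.BS}, the class
\[
\eta=\bigl[g^{p-2}/(x_1x_2x_3)^p\bigr]
\]
is a nonzero element of $H^1(E,\cO_E(-3))$. Its image under $e-1$ iterations of Frobenius is
\[
\eta_e=\bigl[g^{q-Q-1}/(x_1x_2x_3)^q\bigr]\in H^1(E,\cO_E(-3Q)).
\]
The annihilator of $\eta_e$ in $P$ is $(\fn^{[q]}:g^{q-Q-1})$. Therefore $N_e=\dim_kB\eta_e$.

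The class $\eta$ defines a non-split extension
\[
0\to\cO_E(-3)\to\cE\to\cO_E\to0,\qquad\deg\cE=-9.
\]
Every line subbundle of $\cE$ has negative degree. Indeed, one of nonnegative degree cannot lie in $\cO_E(-3)$, so it would map isomorphically onto $\cO_E$ and split the extension. On the other hand, the twist of $\cE$ by a line bundle of degree $5$ has Euler characteristic $1$, so it has a nonzero section. Thus $\cE$ is an extension of line bundles of degrees $-a$ and $-b$, where $1\le a\le5$ and $a+b=9$. In particular $ab\ge8$.

Let $\cE_e=(F^{e-1})^*\cE$. It is an extension of line bundles of degrees $-aQ$ and $-bQ$. Multiplication by $\eta_e$ on $H^0(E,\cO_E(j))$ is, up to sign, the connecting map of
\[
0\to\cO_E(j-3Q)\to\cE_e(j)\to\cO_E(j)\to0.
\]
Write $t_+=\max\{t,0\}$. A line bundle of degree $t$ on $E$ has at most $t_++1$ independent sections. So for $j\geq 0$ the connecting map has rank at least
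\[
3j-(3j-aQ)_+-(3j-bQ)_+-2.
\]
Summing over $0\le j\le3Q$ gives
\[
N_e\ge\frac{81-b^2-a^2}{6}\,Q^2-O(Q)=\frac{ab}{3}\,Q^2-O(Q).\qedhere
\]
\end{proof}

We pass from $g$ to $g+h$ by decomposing into Jordan blocks, as in the work of Han and Monsky \cite{HM93}.

\begin{proposition}\label{prop.cubic}
In Setting \ref{set.cubic}, the ring $R$ is strongly $F$-regular, and
\[
\sigma(z_1),\,\sigma(z_2)\ge\frac{8(p-1)}{3p^3},\qquad\fpt\bigl((z_1,z_2)\bigr)\ge\frac{p+1}{p}.
\]
\end{proposition}

\begin{proof}
Let $C=k[z_1,z_2]/(z_1^q,z_2^q)$. By Setting \ref{set.Fedder}, $R/I_e$ is isomorphic to the image of multiplication by $G^{q-1}$ on $S/\m_S^{[q]}=(P/\fn^{[q]})\otimes_kC$.

View $P/\fn^{[q]}$ as a $k[T]$-module with $T$ acting as $g$. By Lemma \ref{lem.BS}, it is a direct sum of modules $k[T]/(T^a)$ with $a\le q-Q$. Exactly $N_e$ of these have $a=q-Q$. Accordingly, as a $C$-module, $R/I_e$ is a direct sum of modules
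\[
M_a=(T+h)^{q-1}\cdot C[T]/(T^a).
\]
Since $(T+h)^q=T^q+h^q=0$, the element $T$ acts on $M_a$ as $-h$. So $M_a$ is the cyclic $C$-module generated by
\[
(T+h)^{q-1}=\sum_{i=0}^{a-1}(-1)^i\,T^i\,h^{q-1-i},
\]
and hence $M_a\cong C/(0:_Ch^{q-a})$. We conclude that $R/I_e$ has a direct summand $M^{\oplus N_e}$, where
\[
M=C/(0:_Ch^Q),\qquad h^Q=z_1^{q-Q}+z_2^{q-Q}.
\]

We make two observations about $M$. First, let $\gamma$ be a nonzero linear combination of the monomials $z_1^iz_2^j$ with $i<q$ and $j<Q$. The terms of $\gamma h^Q$ whose $z_2$-exponent is at least $q-Q$ add up to $\gamma z_2^{q-Q}$, which is nonzero in $C$. So these $qQ$ monomials are linearly independent in $M$. Thus $\ell(R/I_e)\ge N_e\,qQ$. By Lemma \ref{lem.blocks} we get $s(R)>0$, so $R$ is strongly $F$-regular. We also get $z_1^{q-1}z_2^{Q-1}\notin I_e$ for $e\gg0$, which proves the bound on the $F$-pure threshold.

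Second, for $\gamma\in C$ and $j<q-Q$, the coefficient of $z_1^{q-Q}z_2^j$ in $\gamma h^Q$ equals the coefficient of $z_2^j$ in $\gamma$. Hence $(0:_Ch^Q)\subseteq(z_1,z_2^{q-Q})$, and so
\[
\ell\bigl(R/(I_e+(z_1))\bigr)\ge N_e\,\ell(M/z_1M)\ge N_e\,(q-Q).
\]
The bound on $\sigma(z_1)$ now follows from Lemma \ref{lem.blocks}, and the bound on $\sigma(z_2)$ follows by symmetry.
\end{proof}

\section{Failure of the valuative formula for $F$-volume}\label{sec.main}

We can now compare the two infima. We treat pairs first.

\begin{theorem}\label{thm.pairs}
Let $(R,\Delta)$ be as in Setting \ref{set.lines}.
\begin{itemize}
\item[(a)] We have $\Fvol(R,\Delta)=4(r+1)\kappa\epsilon$ and $\Vvol(R,\Delta)\ge\kappa^2$.
\item[(b)] If an $\m$-primary ideal $\fa$ has at most $r$ Rees valuations, then $\fpt(\fa)^2\mult(\fa)\ge\kappa^2$.
\item[(c)] For $d\geq 2$, let $R_d=\cO_{\mathbb{A}^d,0}$, and let $\Delta_d$ be the pullback of $\Delta$ under the projection to the first two coordinates. Then $(R_d,\Delta_d)$ is strongly $F$-regular, and
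\[
\Fvol(R_d,\Delta_d)\le d^d(r+1)\kappa\epsilon,\qquad\Vvol(R_d,\Delta_d)\ge(d-1)!\,\kappa^2.
\]
\end{itemize}
In particular, for fixed $p$, $r$ and $d$, the ratio $\Vvol/\Fvol$ tends to infinity as $\epsilon\to0$.
\end{theorem}

\begin{proof}
In (a), the value of $\Fvol$ comes from Theorem \ref{thm.surface} and Proposition \ref{prop.lines}. The bound on $\Vvol$ comes from Propositions \ref{prop.valuative} and \ref{prop.lines}, with $z_1=x$ and $z_2=y$.

For (c), apply Lemma \ref{lem.variable} a total of $d-2$ times. This gives strong $F$-regularity and the bound on $\Fvol$. The description of the splitting ideals in that lemma shows that $\sigma(x)$, $\sigma(y)$ and $\fpt((x,y))$ do not change. So Proposition \ref{prop.valuative} gives the bound on $\Vvol$.

For (b), let $v_1,\dots,v_m$ be the Rees valuations of $\fa$, with $m\le r$. Any two independent linear forms generate $\m$. So for each $i$ there is, up to scalars, at most one linear form $L$ with $v_i(L)>v_i(\m)$. Since $f$ has $r+1$ distinct linear factors, one of them, say $L$, satisfies $v_i(L)=v_i(\m)$ for all $i$. A general linear form $L'$ satisfies the same equalities.

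Let $e\gg0$, let $N=\nu_e(\fa)+2$, and let
\[
J=\overline{\fa^N}=\{\gamma\in R\mid v_i(\gamma)\ge Nv_i(\fa)\text{ for all }i\}.
\]
Then $(J:L)=(J:L')$. The kernel and cokernel of an endomorphism of $R/J$ have the same length. Writing $\ord$ for the $\m$-adic order, we therefore have
\[
\ell\bigl(R/(J+(L))\bigr)=\ell\bigl(R/(J+(L'))\bigr)=\ord(J)=N\ord(\fa).
\]
In a two-dimensional regular local ring, the Brian\c{c}on--Skoda theorem says $\overline{\fa^N}\subseteq\fa^{N-1}$ \cite[Chapter 13]{HS06}. Hence $J\subseteq I_e$, and Lemma \ref{lem.lines} gives $N\ord(\fa)\ge q-Q$. Letting $e\to\infty$, we find $\fpt(\fa)\ord(\fa)\ge\kappa$. Since $\mult(\fa)\ge\ord(\fa)^2$, this proves (b).
\end{proof}

Next is the case without boundary.

\begin{theorem}\label{thm.hypersurface}
Let $R$ be as in Setting \ref{set.cubic}.
\begin{itemize}
\item[(a)] We have
\[
0<\Fvol(R)\le\frac{4096\,(p-1)}{p^4},\qquad\Vvol(R)\ge\frac{16\,(p-1)(p+1)}{p^4}.
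\]
In particular, $\Vvol(R)>\Fvol(R)$ for all $p\ge257$.
\item[(b)] For $d\ge4$, let $R_d$ be the localization of $R[w_1,\dots,w_{d-4}]$ at the origin. Then $R_d$ is strongly $F$-regular, and
\[
\Vvol(R_d)\ge\frac{(d-1)!\,(p+1)}{6\,d^d}\,\Fvol(R_d).
\]
\end{itemize}
\end{theorem}

\begin{proof}
The lower bound on $\Vvol(R)$ follows from Propositions \ref{prop.valuative} and \ref{prop.cubic}, and $\Fvol(R)>0$ by Lemma \ref{lem.duality}. For the upper bound we use the parameter ideal
\[
\fa=(z_1z_2,\ x_1^2,\ x_2^2,\ x_3^2).
\]
Since $R$ is Cohen--Macaulay,
\[
\mult(\fa)=8\,\ell\bigl(k[z_1,z_2]/(z_1z_2,h)\bigr)=16n.
\]
It remains to show that $\fpt(\fa)\le4/p$.

We have $z_1z_2h=z_1^pz_2+z_1z_2^p$, and $g^{p-1}\in\fn^{[p]}$ by Lemma \ref{lem.BS}. Hence $z_1z_2G^{p-1}\in\m_S^{[p]}$. Taking $Q$-th powers gives $(z_1z_2)^QG^{q-Q}\in\m_S^{[q]}$, so $(z_1z_2)^Q\in I_e$.

Now give each $x_i$ degree $n$ and each $z_i$ degree $3$. Then $G$ is homogeneous of degree $3n$, and $S/\m_S^{[q]}$ vanishes in degrees above $(3n+6)(q-1)$. So $I_e$ contains every homogeneous element of degree greater than $6(q-1)$.

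Suppose that a product of $(z_1z_2)^i$ with $j$ of the generators $x_1^2,x_2^2,x_3^2$ does not lie in $I_e$. By the last two paragraphs, $i<Q$ and $6i+2nj\le6q$. Using $n\ge3$ and $q-Q=nQ$, we obtain
\[
i+j\le i+\frac{3(q-i)}{n}\le Q+\frac{3(q-Q)}{n}=4Q.
\]
Thus $\nu_e(\fa)\le4q/p$, and (a) follows.

For (b), Lemma \ref{lem.variable} gives strong $F$-regularity and $\Fvol(R_d)\le16\,d^d(p-1)/p^4$. As before, the quantities in Proposition \ref{prop.cubic} do not change when we adjoin variables. So Proposition \ref{prop.valuative} gives $\Vvol(R_d)\ge8\,(d-1)!\,(p-1)(p+1)/(3p^4)$.
\end{proof}

\begin{remark}
In characteristic zero, one Rees valuation of a suitable ideal already comes arbitrarily close to the normalized volume. In Theorem \ref{thm.pairs}(b), by contrast, $r$ is an arbitrary power of $p$. So even for $d=2$ and fixed $p$, there is no bound on the number of Rees valuations that an ideal needs in order to come within a given factor of the $F$-volume.
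\end{remark}

\begin{remark}
Our examples with $\Delta=0$ require $d\ge4$ and $p$ large. We do not know whether $\Fvol(R)=\Vvol(R)$ can fail for threefolds without boundary, or for rings without boundary in small characteristic. Note also that the equation in Setting \ref{set.cubic} depends on $p$. Theorem \ref{thm.hypersurface} therefore does not concern the reductions of a fixed complex singularity, which are the subject of \cite{LP26,NV26}.
\end{remark}

\end{document}
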